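\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=1pt,parsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hE}{\widehat{\cE}}
\DeclareMathOperator{\fat}{fat}
\numberwithin{equation}{section}

\begin{document}

\title{Donsker Classes for $G$-Expectations}
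\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the discrete-time approximation of Peng's $G$-expectation holds uniformly in the dimension. The state is the empirical process of an adaptively chosen sample, indexed by a class of bounded functions. For a class of sets, the convergence is uniform if and only if the Littlestone dimension is finite. For an arbitrary class, we give a necessary and sufficient condition for the underlying martingale invariance principle. In a Banach space, the convergence is uniform on every compact set of increments if and only if the space has an equivalent $2$-smooth norm.
\end{abstract}

{\small
\noindent\emph{Keywords} $G$-expectation, volatility uncertainty, Donsker class, martingale invariance principle, Littlestone dimension

\noindent\emph{AMS 2020 Subject Classifications} 60F17, 60G65, 60B12, 60G44, 68Q32
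}

\section{Introduction}

Peng's $G$-expectation~\cite{Peng} is a sublinear expectation on the space of continuous paths in $\R^d$. By~\cite{DHP} it has the form
\begin{equation}\label{eq:Gexp}
  \cE_\bD(\xi)=\sup_{P\in\cP_\bD}E^P[\xi],
\end{equation}
where $\cP_\bD$ consists of the martingale laws whose instantaneous covariance stays in a convex compact set $\bD$ of matrices. Dolinsky, Nutz and Soner~\cite{DNS} proved that $\cE_\bD$ is the limit of the analogous suprema over discrete-time martingales; see also~\cite{Zhang}. This is the counterpart of Donsker's theorem for random walks. Much of the later work concerns the rate of convergence in a fixed dimension~\cite{Dolinsky,Krylov,Song20,Song26}.

Donsker's other theorem, on the empirical distribution function, is infinite-dimensional. It grew into a theory that says exactly when the Gaussian approximation of independent samples is insensitive to the dimension. Up to measurability, a class of sets satisfies the central limit theorem uniformly in the sampling law if and only if its Vapnik--Chervonenkis dimension is finite~\cite{Dudley,DurstDudley,GineZinn}. Gin\'e and Zinn~\cite{GineZinn} characterized the uniform Donsker classes of functions. Hoffmann-J{\o}rgensen and Pisier~\cite{HJP} showed that all square-integrable laws on a separable Banach space obey the central limit theorem if and only if the space has type~$2$.

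Under volatility uncertainty, the law of each observation is chosen by an adversary who has seen the past. For such samples the law of large numbers is well understood. Rakhlin, Sridharan and Tewari~\cite{RST} characterized it by a sequential version of the fat-shattering dimension, and~\cite{ABDMNY,BDR} found the optimal size of the fluctuations. Less is known about their distribution. The uniform central limit theorems for martingales in~\cite{Levental,Nishiyama} assume entropy bounds and a deterministic limit for the conditional covariances, whereas a random limit is the essence of~\eqref{eq:Gexp}. The approximations in~\cite{CMU,Dolinsky,FKS} are formulated in $\R^d$. We are not aware of a necessary and sufficient condition.

In this paper we prove counterparts of the three classical results. A class of sets is a Donsker class for $G$-expectations if and only if its Littlestone dimension is finite (Theorem~\ref{th:sets}). For an arbitrary bounded class of functions, the martingale invariance principle holds if and only if a localized complexity vanishes, and it implies the Donsker property (Theorem~\ref{th:main}). For Banach spaces, type~$2$ is replaced by $2$-smoothness (Theorem~\ref{th:banach}).

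The tightness argument of~\cite{DNS} is not available here. Since the sampling laws are arbitrary, the natural metric on the index set is the uniform one, in which a class of sets is discrete. We approximate the class by finitely many \emph{predictable processes} instead. They are obtained by running an online forecaster on fictitious labels, and their number does not depend on the dimension. We then couple the resulting finite-dimensional martingales while keeping the adversary's choices fixed. For the converse, we compare a martingale with a randomly thinned version of itself. Several tools are borrowed. The complexity is the offset Rademacher complexity of~\cite{RS14}, the passage from martingale inequalities to pathwise ones follows~\cite{RS17}, and the finite-dimensional coupling is due to Sakhanenko~\cite{Sakhanenko}, in the martingale form of~\cite{Dolinsky}. Further credits are given where they apply.

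Section~\ref{se:main} contains the definitions and results. Section~\ref{se:proof} contains the proofs.

\section{Main Results}\label{se:main}

Let $\cX$ be a set and $\cF$ a nonempty class of functions $f:\cX\to[-1,1]$. We suppose that all $f\in\cF$ vanish at some point $o\in\cX$; such a point can always be adjoined. A \emph{model} consists of a finite set $\cF_0\subseteq\cF$ and a finite set $\Theta$ of finitely supported probabilities on $\cX$, both nonempty. We write $\cX_0$ for the finite set formed by $o$ and the supports, and $\mu(f)=\int f\,d\mu$. The space $\R^{\cF_0}$ carries the norm $|z|=\max_f|z(f)|$. Discrete-time filtrations are always generated by random variables with values in Polish spaces.

\paragraph{Continuous-Time Formulation.}
Let $\Omega=C([0,1];\R^{\cF_0})$, with the uniform norm and the canonical process $B$. For $\mu\in\Theta$ let
\[
  \Gamma_\mu=\big(\mu(fg)-\mu(f)\mu(g)\big)_{f,g\in\cF_0},
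\]
and let $\bD$ be the convex hull of these matrices. The set $\cP_\bD$ consists of the laws under which $B$ is a martingale with $B_0=0$ and $d\langle B\rangle_t/dt\in\bD$ a.e. The $G$-expectation $\cE_\bD$ is given by~\eqref{eq:Gexp}.

\paragraph{Discrete-Time Formulation.}
On a space with a filtration $(\cG_k)$, a \emph{design} is a predictable sequence $(\mu_k)$ with values in $\Theta$. Let $(\zeta_k)$ be adapted, with $\zeta_k$ having the conditional law $\mu_k$ given $\cG_{k-1}$. We call the martingale
\[
  X_l(f)=n^{-1/2}\sum_{k\le l}\big(f(\zeta_k)-\mu_k(f)\big),\qquad f\in\cF_0,\quad l=0,\dots,n,
\]
an \emph{$n$-step scheme}. Let $\widehat X\in\Omega$ be its linear interpolation, with $\widehat X_{l/n}=X_l$, and set
\[
  \hE^n_\Theta(\xi)=\sup E[\xi(\widehat X)],
\]
the supremum being over all $n$-step schemes. By dynamic programming, this is the sublinear expectation under which the increments are i.i.d.\ in the sense of~\cite{Peng}.

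\paragraph{Continuous-Time Limit.}
In each fixed model, $\hE^n_\Theta$ converges to $\cE_\bD$. We are interested in
\[
  \rho_n=\sup\big|\hE^n_\Theta(\xi)-\cE_\bD(\xi)\big|,
\]
where the supremum is over all models and all $1$-Lipschitz functions $\xi:\Omega\to\R$. We say that $\cF$ is a \emph{$G$-Donsker class} if $\rho_n\to0$.

Let $\eta_1,\eta_2,\dots$ be independent fair signs. A \emph{tree} of depth $M$ is a sequence $(x_k,v_k)_{k\le M}$ with values in $\cX\times[-1,1]$ such that $(x_k,v_k)$ is a function of $\eta_1,\dots,\eta_{k-1}$. It is \emph{$t$-shattered} if for every sequence of signs there is $f\in\cF$ with $\eta_k(f(x_k)-v_k)\ge t$ for all $k\le M$. The supremum of the depths of such trees is the sequential fat-shattering dimension $\fat(t)$ of~\cite{RST}. For a class of indicator functions, $\fat(t)$ has the same value for all $t\in(0,1/2]$. This value is the \emph{Littlestone dimension}~\cite{Littlestone}.

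\begin{theorem}\label{th:sets}
A class of indicator functions is $G$-Donsker if and only if its Littlestone dimension is finite.
\end{theorem}

For example, the zero sets of the polynomials of degree at most $q$ on $\R^m$ form a $G$-Donsker class. The half-lines of $\R$ do not.

\begin{remark}\label{rk:finite}
Finite models serve to avoid questions of measurability; the bound $\rho_n$ applies more widely.

(i) For $\Theta$ as above, the processes indexed by all of $\cF$ take values in a finite-dimensional subspace of $\ell^\infty(\cF)$. Its norm is approximated, up to any factor larger than one, by finitely many coordinates. Hence the bound holds for all $1$-Lipschitz functions on $C([0,1];\ell^\infty(\cF))$.

(ii) For finite $\cF_0$, let $\Theta$ be any set of laws for which these functions are measurable, and let $\bD$ be the closed convex hull of the covariances. Both expectations depend only on the set of image laws on $[-1,1]^{\cF_0}$. They are continuous in this set for the Hausdorff distance induced by the Wasserstein metric, so the bound holds again. Up to scaling, this covers the scheme of~\cite{DNS}.
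\end{remark}

\paragraph{Invariance Principle.}
Theorem~\ref{th:sets} will follow from a coupling in which the design is left unchanged. Fix a model and a design $(\mu_k)_{k\le N}$. For $n\in\{1,\dots,N\}$, an \emph{array of intensity $n$} is given by adapted variables $(b_k,\zeta_k)_{k\le N}$ such that, conditionally on $\cG_{k-1}$, $b_k$ is Bernoulli with mean $n/N$ and $\zeta_k$ is independent of $b_k$ with law $\mu_k$. Its increments are the linear functionals
\[
  \Delta X_k(g)=n^{-1/2}\,b_k\big(g(\zeta_k)-\mu_k(g)\big),\qquad g:\cX_0\to\R.
\]
Their conditional covariance is $N^{-1}\mathrm{Cov}_{\mu_k}$, whatever the value of $n$. In an array of intensity $\infty$, the adapted functional $\Delta X_k$ is conditionally centered Gaussian with this covariance. In all cases we set $X_l=(\sum_{k\le l}\Delta X_k(f))_{f\in\cF_0}$. An array of intensity $N$ is the same as an $N$-step scheme.

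We say that $\cF$ \emph{satisfies the invariance principle} if for each $\eps>0$ there is $n_0$ with the following property. Take any model, any $N\ge n_0$ and any $n,n'\in\{n_0,\dots,N\}\cup\{\infty\}$. Then every array $X$ of intensity $n$ can be realized, together with its filtration $(\cG_k)$, on a space carrying an array $X'$ of intensity $n'$ such that $X'$ has the same design, its filtration satisfies $\cG'_k\supseteq\cG_k$, and
\[
  E\Big[\max_{l\le N}|X_l-X'_l|\Big]\le\eps.
\]
For $n'=\infty$, this is a strong approximation by a conditionally Gaussian martingale with the same random covariances.

For $\lambda\ge0$ we define
\begin{equation}\label{eq:Phi}
  \Phi(\lambda)=\sup E\bigg[\sup_{f\in\cF}\sum_{k=1}^M\Big(\frac{\eta_k}{\sqrt M}\big(f(x_k)-v_k\big)-\frac{\lambda}{M}\big(f(x_k)-v_k\big)^2\Big)\bigg],
\end{equation}
where the outer supremum is over all trees of all depths $M$. The function $\Phi$ is nonnegative and nonincreasing; let $\Phi(\infty)$ be its limit. The condition $\Phi(\infty)=0$ says that the fluctuations near any predictable center $v$ are uniformly small.

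\begin{theorem}\label{th:main}
\begin{enumerate}
\item The class $\cF$ satisfies the invariance principle if and only if $\Phi(\infty)=0$.
\item If $\Phi(\infty)=0$, then $\cF$ is $G$-Donsker.
\end{enumerate}
\end{theorem}

The following criteria show in particular that the critical growth of $\fat(t)$ is $t^{-2}$.

\begin{proposition}\label{pr:criteria}
\begin{enumerate}
\item If $\int_0^1\sqrt{\fat(t)\log(2/t)}\,dt<\infty$, then $\Phi(\infty)=0$.
\item If $\cF$ is $G$-Donsker, then $\Phi(0)<\infty$ and $\fat(t)=O(t^{-2})$.
\item If $\cF$ is $G$-Donsker and totally bounded in the uniform norm, then $\Phi(\infty)=0$.
\end{enumerate}
\end{proposition}

Finally, let $\mathbb B$ be a Banach space and $K$ a subset of its unit ball containing $o=0$. Let $\cF_K$ be the dual unit ball, viewed as a class of functions on $K$. By Remark~\ref{rk:finite}(i), the $G$-Donsker property of $\cF_K$ concerns $\mathbb B$-valued martingales and payoffs that are Lipschitz for the norm of $\mathbb B$. A norm is \emph{$2$-smooth} if there is $C$ such that $\|z+x\|+\|z-x\|\le2+C\|x\|^2$ whenever $\|z\|=1$.

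\begin{theorem}\label{th:banach}
The class $\cF_K$ is $G$-Donsker for every compact $K$ if and only if $\mathbb B$ has an equivalent $2$-smooth norm.
\end{theorem}

\begin{remark}
(i) The condition $\Phi(0)<\infty$ is not sufficient. It holds when $K$ is the unit ball of $\ell^2$. But under the uniform law on $\{\pm e_1,\dots,\pm e_q\}$, the vector $X_n$ has at most $n$ nonzero coordinates, while the distance from $B_1$ to such vectors tends to one as $q\to\infty$.

(ii) The converse of Theorem~\ref{th:main}(ii) holds for classes of sets and for totally bounded classes. We do not know whether it holds in general. We make no claim about optimal rates.
\end{remark}

\section{Proofs and Ramifications}\label{se:proof}

We prove the sufficiency in Theorem~\ref{th:main}(i) first, then part~(ii), and then the necessity. The last subsection derives the other results.

\subsection{Sufficiency}

Taking $v=0$ in~\eqref{eq:Phi} shows that $\Phi(0)\le\Phi(\lambda)+\lambda$, so $\Phi(\infty)=0$ implies $\Phi(0)<\infty$. The lemmas of this subsection use only the latter. We fix a model and $\lambda\ge1$, and set
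\[
  \varphi=\Phi(\lambda)+\lambda^{-1/2},\qquad R=\lambda\varphi\ge\sqrt\lambda .
\]
The letter $C$ denotes absolute constants, and $C_\cF$ denotes constants depending only on $\Phi(0)$. We begin by turning~\eqref{eq:Phi} into a pathwise inequality.

\begin{lemma}\label{le:forecaster}
Let $M\in\N$ and $c=M^{-1/2}$. There is a Borel rule, called the forecaster, which assigns to each list $(x_i,y_i)_{i<j}$ in $\cX_0\times[-1,1]$ a function $v_j:\cX_0\to[-1,1]$ with the following property. For every list of length $J$ and every $f\in\cF_0$,
\[
  \sum_{j\le J}\big(cy_jh_j-\lambda c^2h_j^2\big)\le\Phi(\lambda)(1+J/M),\qquad h_j:=f(x_j)-v_j(x_j).
\]
\end{lemma}

\begin{proof}
For $z\in\R^{\cF_0}$, $x\in\cX_0$ and $v,y\in[-1,1]$, let $z[x,v,y]$ be the vector with entries
\[
  z(f)+cy(f(x)-v)-\lambda c^2(f(x)-v)^2 .
\]
Define $U_0(z)=\max_fz(f)$ and
\[
  U_{i+1}(z)=\max_{x,v}\tfrac12\big(U_i(z[x,v,1])+U_i(z[x,v,-1])\big).
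\]
Each $U_i$ is convex and nondecreasing in every coordinate. The choice $x=o$, $v=0$ shows that $U_i\ge U_0$, and $U_M(0)\le\Phi(\lambda)$ by dynamic programming.

The difference $U_i(z[x,v,1])-U_i(z[x,v,-1])$ is continuous in $v$, nonnegative at $v=-1$ and nonpositive at $v=1$. Let the forecast at $x$ be its smallest zero $v$. Then $U_i(z[x,v,y])\le U_{i+1}(z)$ for $y=\pm1$, and by convexity for all $y\in[-1,1]$. Starting from $z=0$ and using $i=M-1,\dots,0$ in turn, we obtain the bound $\Phi(\lambda)$ for $J\le M$. For longer lists, restart after every $M$ entries.
\end{proof}

We use the forecaster in two ways. With labels that pull it toward a given center, it yields a tail bound.

\begin{lemma}\label{le:tail}
Let $M\ge256\lambda^2$ and $c=M^{-1/2}$. Let $(b_k,x_k,a_k,\eta_k)_{k\le N}$ be adapted to $(\cH_k)$, with values in $\{0,1\}\times\cX_0\times[-1,1]\times\{\pm1\}$. Suppose that $\eta_k$ is a fair sign given $\cH_{k-1}$ and $(b_k,x_k,a_k)$, and put $J=\sum_kb_k$. There is a random variable $T\ge0$ with $P(T>u)\le e^{-8\lambda u}$ for all $u\ge0$ such that, for all $f\in\cF_0$ and $l\le N$,
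\[
  \sum_{k\le l}b_k\big(c\eta_kg_k-4\lambda c^2g_k^2\big)\le2\Phi(\lambda)(1+J/M)+T,\qquad g_k:=f(x_k)-a_k.
\]
\end{lemma}

\begin{proof}
Let $e_k$ be $a_k$ minus the current forecast at $x_k$. If $b_k=1$, give the forecaster the pair $(x_k,y_k)$, where $y_k=\eta_k/2+4\lambda ce_k\in[-1,1]$. The forecast error is $h=g+e$, and $4eh-h^2\ge2e^2-2g^2$. Therefore
\[
  2(cyh-\lambda c^2h^2)\ge(c\eta g-4\lambda c^2g^2)+(c\eta e+4\lambda c^2e^2).
\]
By Lemma~\ref{le:forecaster}, the inequality holds with $T=\max_{0\le l\le N}T_l$, where
\[
  T_l=-\sum_{k\le l}b_k(c\eta_ke_k+4\lambda c^2e_k^2).
\]
As $\cosh s\le e^{s^2/2}$, the process $\exp(8\lambda T_l)$ is a supermartingale. This gives the tail bound.
\end{proof}

With purely random labels, the forecaster comes close to any given $f$ with a probability that does not depend on the model. This is a predictable form of Sudakov's minoration.

\begin{lemma}\label{le:net}
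Consider sequences $m_1,\dots,m_N$ of nonnegative measures on $\cX_0$, each of mass at most $1/(17\lambda^2)$. There are a random seed $\sigma$, whose law $\pi$ does not depend on the sequence, and functions $w_k:\cX_0\to[-1,1]$ determined by $\sigma$ and $m_1,\dots,m_{k-1}$, with the following property. If the total mass is at most $3$, then for every $f\in\cF_0$,
\[
  \pi\Big(\sum_km_k\big((f-w_k)^2\big)\le8\varphi/\lambda\Big)\ge e^{-34R}.
\]
\end{lemma}

\begin{proof}
Use the forecaster with $M=\lceil16\lambda^2\rceil$. The seed consists of independent uniform variables $u_k$ and fair signs $y_k$. Let $w_k$ be the forecast at the beginning of step $k$. Using $u_k$, select the point $x$ with probability $Mm_k(\{x\})$, and no point with the remaining probability. If a point $x_k$ is selected, give $(x_k,y_k)$ to the forecaster and put $h_k=f(x_k)-w_k(x_k)$. Otherwise put $h_k=0$.

Let $Q$ be the law of the seed under which $u_k$ is uniform and independent of the past, while $y_k$ has conditional mean $2\lambda ch_k\in[-1,1]$ given $u_k$ and the past. Write $S=\sum_km_k((f-w_k)^2)$, so that $c^2E^Q\sum_kh_k^2=E^QS$. The expected number of selected points is at most $3M$. Taking expectations in Lemma~\ref{le:forecaster} therefore gives $\lambda E^QS\le4\varphi$. In particular, $A=\{S\le8\varphi/\lambda\}$ satisfies $Q(A)\ge1/2$.

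A sign with mean $a$ has relative entropy at most $a^2$ with respect to a fair sign. Hence $H(Q|\pi)\le4\lambda^2E^QS\le16R$. The claim follows from the inequality $Q(A)\log(1/\pi(A))\le H(Q|\pi)+\log2$ and $R\ge1$.
\end{proof}

For an array $X$ and a predictable sequence $w$ of functions $w_k:\cX_0\to[-1,1]$, we write
\[
  X_l(w)=\sum_{k\le l}\Delta X_k(w_k),\qquad D(f,w)=\frac1N\sum_{k\le N}\mu_k\big((f-w_k)^2\big).
\]
The essential feature of the next estimate is that $D$ depends on the design and not on the sample.

\begin{lemma}\label{le:local}
Let $X$ be an array of intensity $n$.
\begin{enumerate}
\item $E[\max_l|X_l|^4]\le C_\cF$.
\item Let $n\ge256\lambda^2$, let $w$ be predictable and let $u>0$. Outside an event of probability at most $5e^{-u}+1/n$, we have for all $f\in\cF_0$ and $l\le N$ that
\[
  |X_l(f)-X_l(w)|\le C\big(\lambda D(f,w)+\varphi+u/\lambda\big).
\]
\end{enumerate}
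\end{lemma}

\begin{proof}
Suppose first that $256\lambda^2\le n<\infty$. Put $J=\sum_kb_k$ and
\[
  \hat m_k=\frac{b_k}{2n}(\delta_{\zeta_k}+\mu_k),\qquad\bar m_k=E[\hat m_k|\cG_{k-1}]=\frac{\mu_k}N,
\]
and let $\hat D(f)=\sum_k\hat m_k((f-w_k)^2)$.

\emph{1.~Symmetrization.} Conditionally on $\cG_N$, draw independent points $\zeta'_k$ with laws $\mu_k$ and independent fair signs $\eta_k$. Let $x_k=\zeta_k$ if $\eta_k=1$ and $x_k=\zeta'_k$ otherwise. Let $\cH_k$ be generated by $\cG_k$ and $(\zeta'_i,\eta_i)_{i\le k}$. Then $\eta_k$ is fair given $\cH_{k-1}$ and $(b_k,x_k)$. Moreover, for any $g$,
\[
  E[\eta_kg(x_k)|\cG_N]=\tfrac12\big(g(\zeta_k)-\mu_k(g)\big),\qquad
  E[g(x_k)^2|\cG_N]=\tfrac12\big(g(\zeta_k)^2+\mu_k(g^2)\big).
\]
Apply Lemma~\ref{le:tail} with $M=n$ and $a_k=w_k(x_k)$, once to $\eta$ and once to $-\eta$, and condition on $\cG_N$. We get, for all $f$ and $l$,
\begin{equation}\label{eq:optional}
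  |X_l(f)-X_l(w)|\le8\lambda\hat D(f)+4\Phi(\lambda)(1+J/n)+2\bar T .
\end{equation}
Here $\bar T$ is the conditional expectation of the larger of the two variables $T$. By Jensen's inequality, $E[e^{4\lambda\bar T}]\le4$.

Taking $\lambda=1$ and $w=0$ proves~(i) for $256\le n<\infty$, because then $\hat D\le J/n$. For $n<256$, (i) follows from $|X_l|\le2J$.

\emph{2.~From the sample to the design.} Apply Lemma~\ref{le:net} to $m_k=\hat m_k+\bar m_k$ and call the resulting functions $w^\sigma_k$. They are predictable for each $\sigma$. Set
\[
  \hat A(\sigma)=\sum_k\hat m_k\big((w_k^\sigma-w_k)^2\big),\qquad\bar A(\sigma)=\sum_k\bar m_k\big((w_k^\sigma-w_k)^2\big).
\]
The summands of $\lambda^2\hat A$ lie in $[0,1]$, where $e^s\le1+2s$. Thus $E[e^{\lambda^2(\hat A-2\bar A)}]\le1$ for each $\sigma$. By Markov's and Chebyshev's inequalities, outside an event of probability $5e^{-u}+1/n$ we have
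\[
  \int e^{\lambda^2(\hat A(\sigma)-2\bar A(\sigma))}\,\pi(d\sigma)\le e^u,\qquad\bar T\le u/\lambda,\qquad J\le2n .
\]
Fix such an outcome and $f\in\cF_0$. The total mass of $(m_k)$ is at most $3$. By Lemma~\ref{le:net} and the bound on the integral, there is a seed $\sigma$ with
\[
  \sum_km_k\big((f-w^\sigma_k)^2\big)\le8\varphi/\lambda\qquad\text{and}\qquad\hat A(\sigma)\le2\bar A(\sigma)+(34R+u)/\lambda^2 .
\]
The first inequality gives $\hat D(f)\le2\hat A(\sigma)+16\varphi/\lambda$ and $\bar A(\sigma)\le2D(f,w)+16\varphi/\lambda$. Consequently
\[
  \hat D(f)\le8D(f,w)+C\varphi/\lambda+2u/\lambda^2,
\]
and~(ii) follows from~\eqref{eq:optional}.

\emph{3.~Gaussian arrays.} Let $n=\infty$. For each $\mu\in\Theta$ and $L\in\N$, couple the Gaussian increment with $L$ independent samples from $\mu$, in such a way that the centered sum divided by $\sqrt{NL}$ converges to the increment in probability as $L\to\infty$. For each $k$, draw these samples from their conditional law given $(\mu_k,\Delta X_k)$, using independent randomness. Reveal them one at a time, and reveal $\cG_k$ together with the last one. This is an $NL$-step scheme with the same quantities $D(f,w)$. Both estimates pass to the limit $L\to\infty$ by Fatou's lemma.
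\end{proof}

The last ingredient is the coupling of~\cite{Sakhanenko,Dolinsky}. We include the proof because we need control of the filtrations.

\begin{lemma}\label{le:coupling}
Let $\cG_k=\sigma(\gamma_0,\dots,\gamma_k)$ and let $(Y_k)_{k\le N}$ be martingale differences in $\R^m$. Let $\nu_k$ be a law on a Polish space and $\psi_k$ a map from that space to $\R^m$, both depending measurably on $\gamma_0,\dots,\gamma_{k-1}$. Suppose that under $\nu_k$, the map $\psi_k$ is centered and has covariance $E[Y_kY_k'|\cG_{k-1}]$.

Given $\delta>0$, the sequence $(\gamma_k)$ can be realized on a space with a filtration $\cG'_k\supseteq\cG_k$ and adapted variables $Z_k$ such that $Z_k$ has the conditional law $\nu_k$ given $\cG'_{k-1}$ and
\[
  P\Big(\max_l\Big|\sum_{k\le l}\big(Y_k-\psi_k(Z_k)\big)\Big|>\delta\Big)\le C_m\delta^{-3}\sum_kE\big[|Y_k|^3+|\psi_k(Z_k)|^3\big].
\]
\end{lemma}

\begin{proof}
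Fix a smooth probability density supported in the ball of radius $1/2$, and let $\chi$ be its dilation by $\delta$. We construct $(Z_k,\gamma_k,V_k)$ recursively, in such a way that $V_k$ has the conditional density $\chi$ given $\gamma_0,\dots,\gamma_k$. Start with $V_0$ independent of $\gamma_0$.

At step $k$, draw $Z_k$ from $\nu_k$ and put $S=V_{k-1}+\psi_k(Z_k)$. Given only $\gamma_0,\dots,\gamma_{k-1}$, the law $\alpha$ of $S$ is the convolution of $\chi$ with the law of $\psi_k$. Let $\beta$ be the convolution of $\chi$ with the conditional law of $Y_k$. The first two moments agree, so Taylor's formula in $L^1(\R^m)$ bounds the total variation distance of $\alpha$ and $\beta$ by $C_m\delta^{-3}$ times the sum of the two conditional third moments.

Draw $S'$ given $S$ from a maximal coupling of $\alpha$ and $\beta$. Then draw $(\gamma_k,V_k)$ from the product of the conditional law of $\gamma_k$ with $\chi$, conditioned on $V_k+Y_k=S'$. Since $S'$ has law $\beta$, the pair $(\gamma_k,V_k)$ has this product law given $\gamma_0,\dots,\gamma_{k-1}$. This completes the recursion and shows that $(\gamma_k)$ has its original law.

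Let $\cG'_k$ be generated by all variables drawn up to step $k$. If $S=S'$ at every step, then $\sum_{k\le l}(Y_k-\psi_k(Z_k))=V_0-V_l$, which has norm at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i), sufficiency]
Let $n_0\ge256\lambda^2$ and let $X,n,n',N$ be as in the invariance principle. Apply Lemma~\ref{le:net} to $m_k=\mu_k/N$. Draw $m=\lceil e^{68R}\rceil$ independent seeds, independently of the array, and call the resulting predictable sequences $w^1,\dots,w^m$. Put $r^2=8\varphi/\lambda$.

Fix a value of the design, and choose a maximal subset of $\cF_0$ whose elements are more than $2r$ apart in the pseudometric $\sqrt D$. The sets $\{\sigma:D(f,w^\sigma)\le r^2\}$ attached to its elements $f$ are disjoint, and each has probability at least $e^{-34R}$. So there are at most $e^{34R}$ of them. The probability that one of them contains none of our seeds is at most
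\[
  e^{34R}\exp(-e^{34R})\le e^{-34R}.
\]
By Fubini's theorem we may fix the seeds so that, with probability at least $1-e^{-34R}$,
\begin{equation}\label{eq:cover}
  \text{for every }f\in\cF_0\text{ there is }j\le m\text{ with }D(f,w^j)\le9r^2=72\varphi/\lambda.
\end{equation}

Now apply Lemma~\ref{le:coupling} with $\delta=\varphi$ and $Y_k=(\Delta X_k(w^j_k))_{j\le m}$. For $\nu_k$ we take the law of one step of intensity $n'$ with design $\mu_k$, and $\psi_k$ evaluates the increment at $w^1_k,\dots,w^m_k$. We obtain an array $X'$ of intensity $n'$ with the same design. The sum of the third moments is at most $C_mn_0^{-1/2}$. Hence, outside an event of probability $C_m\varphi^{-3}n_0^{-1/2}$,
\[
  \max_{l,j}|X_l(w^j)-X'_l(w^j)|\le\varphi .
\]
The sequences $w^j$ are predictable in both filtrations, and $D$ is the same for both arrays. We apply Lemma~\ref{le:local}(ii) to $X$ and to $X'$, for each $j$, with $u=70R$, and recall that $R/\lambda=\varphi$. Together with~\eqref{eq:cover}, this gives
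\[
  P\Big(\max_l|X_l-X'_l|>C\varphi\Big)\le21e^{-2R}+\frac{2m}{n_0}+\frac{C_m}{\varphi^3\sqrt{n_0}} .
\]
The numbers $m$, $R$ and $\varphi$ do not depend on the model. Since $\Phi(\infty)=0$, we have $\varphi\to0$ and $R\to\infty$ as $\lambda\to\infty$. Choose $\lambda$ large and then $n_0$ large. Lemma~\ref{le:local}(i) converts the bound in probability into the required bound in mean.
\end{proof}

\subsection{Passage to Continuous Time}

We first record the finite-dimensional limit theorem, a variant of~\cite{DNS,Dolinsky}, in the form that we need.

\begin{lemma}\label{le:fixed}
In a fixed model, $\hE^N_\Theta(\xi)\to\cE_\bD(\xi)$ as $N\to\infty$ for every Lipschitz function $\xi$.
\end{lemma}

\begin{proof}
Given an $N$-step scheme, apply Lemma~\ref{le:coupling} to its increments. Let $Z_k$ be a Brownian path on $[0,1/N]$ and $\psi_k(Z_k)=\sqrt{\Gamma_{\mu_k}}\,Z_k(1/N)$. Concatenating the paths $\sqrt{\Gamma_{\mu_k}}\,Z_k$ gives a martingale with law in $\cP_\bD$.

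Conversely, let $P\in\cP_\bD$ and $Y_k=B_{k/N}-B_{(k-1)/N}$. By convexity, the conditional covariance of $Y_k$ equals $N^{-1}\sum_{\mu\in\Theta}p_k(\mu)\Gamma_\mu$ for some predictable probability weights $p_k$. Apply Lemma~\ref{le:coupling} with $Z_k=(\mu_k,\zeta_k)$, where $\mu_k$ is drawn from $p_k$ and $\zeta_k$ from $\mu_k$. If $\mu_k$ is revealed at time $k-1$, we obtain an $N$-step scheme.

In both cases the third moments sum to $O(N^{-1/2})$. The Burkholder--Davis--Gundy inequalities bound the moments of the paths and show that the interpolation error is $O(N^{-1/4})$ in mean. All constants depend only on the model, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $n\le N$ and let $X$ be an array of intensity $n$. Continue it beyond time $N$ with a constant design, and put $J_k=b_1+\dots+b_k$. Let $\tilde X_i$ be the value of $X$ at the $i$th time $k$ with $b_k=1$, and $\tilde X_0=0$. Since $b_k$ and $\zeta_k$ are conditionally independent, $(\tilde X_i)_{i\le n}$ is an $n$-step scheme. Moreover, $X_k=\tilde X_{J_k}$.

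Every $n$-step scheme arises in this way. Indeed, continue it beyond time $n$, take independent variables $b_k$, and use its $(J_{k-1}+1)$th law as the design at time $k$. The sample $\zeta_k$ is the next sample of the scheme if $b_k=1$, and a fresh one otherwise.

Put $q=\lceil n^{3/4}\rceil$. By Kolmogorov's inequality, $\max_{k\le N}|J_k-kn/N|\le q$ outside an event of probability $n^{-1/2}$. Any $q$ consecutive increments of $\tilde X$, multiplied by $\sqrt{n/q}$, form a $q$-step scheme. Summing Lemma~\ref{le:local}(i) over blocks of length $q$, we find
\[
  E\Big[\max_{i,j\le n+2q+2,\ |i-j|\le q+2}|\tilde X_i-\tilde X_j|^4\Big]\le C_\cF\,q/n .
\]
On the exceptional event we use Lemma~\ref{le:local}(i) and the Cauchy--Schwarz inequality. It follows that the interpolations of $(X_k)_{k\le N}$ and $(\tilde X_i)_{i\le n}$ are at mean distance at most $C_\cF n^{-1/16}$ in $\Omega$.

Now use the invariance principle for the intensities $n$ and $N$, in both directions. For $N\ge n\ge n_0(\eps)$ and $1$-Lipschitz $\xi$, it yields
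\[
  \big|\hE^n_\Theta(\xi)-\hE^N_\Theta(\xi)\big|\le\eps+C_\cF n^{-1/16}
\]
in every model. Letting $N\to\infty$ and using Lemma~\ref{le:fixed}, we get $\rho_n\le\eps+C_\cF n^{-1/16}$.
\end{proof}

\subsection{Necessity}

We need the construction of experts from~\cite{Littlestone,BPS,RST}, in the fractional form of~\cite{ABDMNY,BDR}. An \emph{expert} assigns to each sequence $x_1,\dots,x_M$ in $\cX$ numbers $w_k\in[-1,1]$, where $w_k$ depends only on $x_1,\dots,x_k$.

\begin{lemma}\label{le:experts}
Let $t\in(0,1]$, $d=\fat(t)<\infty$ and $M\in\N$. There is a family of at most $(6M/t)^d$ experts with the following property. For every $f\in\cF$, every sequence $(x_k)$ and every $L\in\{1,\dots,M\}$, a fraction at least $(Lt/(6M))^d$ of the experts satisfies $|f(x_k)-w_k|\le2t$ for all but at most $d(L-1)$ indices $k$. In particular, some expert satisfies this for all $k$.
\end{lemma}

\begin{proof}
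Partition $[-1,1]$ into at most $3/t$ intervals of length at most $t$. For nonempty $\cV\subseteq\cF$ and $x\in\cX$, call an interval $I$ \emph{full} if $\{f\in\cV:f(x)\in I\}$ is nonempty and has the same dimension $\fat(t)$ as $\cV$. Two full intervals are less than $2t$ apart, since otherwise $\cV$ would $t$-shatter a deeper tree with root $x$. Hence there is a number $p(\cV,x)\in[-1,1]$ within $2t$ of every point of every full interval. Put $p(\emptyset,x)=0$.

An expert is specified by a list $(k_i,I_i)_{i\le d}$ of times $k_i\in\{1,\dots,2M\}$ and intervals. It starts with $\cV=\cF$ and normally predicts $p(\cV,x_k)$. If it has made $i-1$ corrections and the time is $k=k_i$, it makes a correction instead: it predicts the midpoint of $I_i$ and replaces $\cV$ by $\{f\in\cV:f(x_k)\in I_i\}$.

Choose the list uniformly at random. Suppose that $f\in\cV$ after $i-1$ corrections. Call a later time $k\le M$ bad if $|f(x_k)-p(\cV,x_k)|>2t$. If there are at least $L$ bad times, require that $k_i$ be one of the first $L$ and that $f(x_{k_i})\in I_i$. Then the correction keeps $f$ in $\cV$ and lowers the dimension of $\cV$. If there are fewer than $L$ bad times, require $k_i>M$, so that no further correction occurs.

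In either case the requirement has conditional probability at least $Lt/(6M)$, and the expert incurs at most $L-1$ errors in this phase. After $d$ corrections $\cV$ has dimension zero, so there are no more bad times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i), necessity]
Let $\eps\in(0,1)$ and $N\ge n\ge n_0(\eps)$. Take a tree $(x_k,v_k)$ of depth $N$ and any $f^*\in\cF$ depending on all the signs, and put $h_k=f^*(x_k)-v_k$. Consider the $N$-step scheme with
\begin{equation}\label{eq:treeDesign}
  \mu_k=\tfrac12(\delta_{x_k}+\delta_o),\qquad2X_N(f)=N^{-1/2}\sum_k\eta_kf(x_k),
\end{equation}
in the filtration of the signs, and let $\cF_0$ contain the values of $f^*$. Couple it with an array $X'$ of intensity $n$. Then $2X'_N(f)=n^{-1/2}\sum_kb_k\eta'_kf(x_k)$, where $|\eta'_k|\le1$ and $b_k\eta'_k$ is centered given $\cG'_{k-1}$. Since $v_k$ is predictable in both filtrations, we may subtract it under the expectations. This gives
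\begin{equation}\label{eq:test}
  E\Big[N^{-1/2}\sum_k\eta_kh_k\Big]\le2\eps+n^{-1/2}E\Big[\sum_kb_k|h_k|\Big].
\end{equation}
Here $b_k$ is Bernoulli with mean $n/N$ and independent of $\cG'_{k-1}$. It need not be independent of $f^*$.

\emph{1.~Boundedness.} As $|h_k|\le2$, \eqref{eq:test} gives $\Phi(0)\le2\eps+2\sqrt{n_0}$; trees of depth less than $n_0$ satisfy this bound trivially. A $t$-shattered tree of depth $N$ forces $t\sqrt N\le\Phi(0)$. Hence $\fat(t)\le\Phi(0)^2/t^2$.

\emph{2.~We show that $t^2\fat(t)\to0$ as $t\to0$.} Let $s=\eps/\sqrt n$ and take a $t$-shattered tree of depth $N=\fat(t)$. To each sequence of signs, attach a function $f$ that realizes it and an expert of level $s$ that is within $2s$ of $f$ along that path. One expert $w$ is attached to a set $A$ of at least $2^N(6N/s)^{-\fat(s)}$ paths.

If a set of paths contains no complete binary subtree of depth $m$ (with edges that may skip levels), then it has at most $\sum_{i<m}\binom Ni$ elements. This follows by induction on $N$: neither half of the set contains a subtree of depth $m$, and at least one half contains none of depth $m-1$. For $m=\lceil N/4\rceil$, the sum is at most $2^Ne^{-N/8}$.

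Thus, if $N$ exceeds a bound depending only on $\cF$, $\eps$ and $n$, then $m\ge n$ and $A$ contains a subtree of depth $m$. Its branching nodes form a $t$-shattered tree along which $|f(x_k)-w_k|\le2s$. Apply~\eqref{eq:test} to this tree, with $w$ as the center. The left side does not depend on the center and is at least $t\sqrt m$. The right side is at most $4\eps$. Therefore $\limsup_{t\to0}t^2\fat(t)\le64\eps^2$, and $\eps$ was arbitrary.

\emph{3.~Counting large values.} Fix $\eps$ and $n$. For each $\lambda\in\N$, choose a tree, of depth $N=N_\lambda$, and $f^*$ such that
\[
  E\Big[N^{-1/2}\sum_k\eta_kh_k-\frac\lambda N\sum_kh_k^2\Big]\ge\Phi(\lambda)-\eps .
\]
The left side is at most $N/(4\lambda)$. So either $\Phi(\infty)\le\eps$, or $N\to\infty$ as $\lambda\to\infty$. We assume the latter. Step~1 also gives $E[N^{-1}\sum_kh_k^2]\le(\Phi(0)+\eps)/\lambda\to0$.

For $t\in(0,1]$, let $S(t)$ be the number of $k$ with $b_k=1$ and $|h_k|>5t$. We claim that
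\begin{equation}\label{eq:spikes}
  P\big(S(t)>d\big)\to0\quad\text{as }\lambda\to\infty,\qquad\text{where }d=\fat(t).
\end{equation}
Fix an integer $L\ge2$ and let $N\ge Ln$. Take i.i.d.\ Bernoulli variables $b''_k$, independent of everything else, such that $\max(b_k,b''_k)$ has mean $Ln/N$. Their own mean is at most $Ln/N$. Call $k$ \emph{marked} if $\max(b_k,b''_k)=1$. Given the past and the fact that $k$ is marked, $b_k=1$ has probability $1/L$. We have
\[
  E\Big[\sum_kb''_kh_k^2\Big]\le Ln\,E\Big[N^{-1}\sum_kh_k^2\Big]\to0 .
\]
Hence, outside an event of probability $1/(Ln)+o(1)$, there are at most $2Ln$ marked times, and $|h_k|\le t$ at every marked time with $b_k=0$.

Run the experts of level $t$ and horizon $2Ln$ on the points $x_k$ at the marked times. For an expert $w$, let $A_w$ be the set of these times with $|w_k-v_k|>3t$. Whether a marked time belongs to $A_w$ is decided before $b_k$ is seen. So the probability that $A_w$ has at least $d+1$ elements, the first $d+1$ of which have $b_k=1$, is at most $L^{-d-1}$.

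Some expert $w$ is within $2t$ of $f^*$ at all marked times. Outside the exceptional event, $A_w$ contains every time counted by $S(t)$ and no time with $b_k=0$. A union bound over the experts gives
\[
  \limsup_{\lambda\to\infty}P\big(S(t)>d\big)\le(12Ln/t)^dL^{-d-1}+1/(Ln).
\]
Letting $L\to\infty$ proves~\eqref{eq:spikes}.

\emph{4.~Conclusion.} We have $\sum_kb_k|h_k|=5\int_0^1S(t)\,dt$. Moreover, $S(t)\le\sum_kb_k$, and this sum has mean $n$ and variance at most $n$. So~\eqref{eq:spikes} implies $\limsup_\lambda E[S(t)]\le\min(n,\fat(t))$. By~\eqref{eq:test} and Fatou's lemma,
\[
  \Phi(\infty)\le3\eps+\frac5{\sqrt n}\int_0^1\min(n,\fat(t))\,dt
  =3\eps+5\int_0^{\sqrt n}\min\Big(1,\frac{\fat(r/\sqrt n)}n\Big)\,dr .
\]
This holds for all $n\ge n_0(\eps)$. The last integrand is at most $\min(1,\Phi(0)^2/r^2)$ by Step~1, and it tends to zero as $n\to\infty$ by Step~2. Hence $\Phi(\infty)\le3\eps$, and $\eps$ was arbitrary.
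\end{proof}

\subsection{Classes of Sets and Banach Spaces}

The first proof is a localized version of the chaining argument in~\cite{ABDMNY,BDR}.

\begin{proof}[Proof of Proposition~\ref{pr:criteria}(i)]
Let $t_j=2^{-j}$ and $d_j=\fat(t_j)$ for $j\ge1$. The hypothesis gives $\sum_jt_j\sqrt{jd_j}<\infty$, so $d_j=O(4^j)$. Fix a tree of depth $M$. For sequences $g$, write
\[
  S(g)=M^{-1/2}\sum_k\eta_kg_k,\qquad\|g\|^2=M^{-1}\sum_kg_k^2,
\]
and identify $f$ with $(f(x_k))_k$. Call an expert of level $t_j$ \emph{good} for $f$ and the given path if $\|f-w\|^2\le8t_j^2$. By Lemma~\ref{le:experts} with $L=\lceil Mt_j^2/(d_j\vee1)\rceil$, the good experts form a fraction at least $e^{-H_j}$, where
\[
  H_j=d_j\log\big(6\cdot8^j(d_j\vee1)\big)=O(jd_j).
\]
Let $\bar w^j$ be their average, so that $\bar w^j\to f$. Put $\kappa_j=t_j(1+H_j+H_{j+1})^{1/2}$ and $s_j=\kappa_j/t_j^2$. Then $\sum_j\kappa_j<\infty$.

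Let $Z_j$ be the average of $\exp(s_jS(w'-w)-s_j^2\|w'-w\|^2/2)$ over all experts $w$ of level $t_j$ and $w'$ of level $t_{j+1}$. It does not depend on $f$. As the experts are predictable, $E[Z_j]\le1$. For good pairs, $\|w'-w\|^2\le18t_j^2$. Restricting the average to these pairs and using Jensen's inequality, we obtain
\[
  S(\bar w^{j+1}-\bar w^j)\le\kappa_j(10+\log^+Z_j).
\]
Similarly, let $Z'_i$ be the average of $\exp(s_iS(w-v)-s_i^2\|w-v\|^2/2)$ over the experts of level $t_i$. For good experts, $\|w-v\|^2/2\le\|f-v\|^2+8t_i^2$. Hence
\[
  S(\bar w^i-v)-s_i\|f-v\|^2\le\kappa_i(9+\log^+Z'_i).
\]
Add these inequalities over $j\ge i$, take the supremum over $f$, and use $E[\log^+Z]\le E[Z]\le1$. We get $\Phi(s_i)\le21\sum_{j\ge i}\kappa_j$, which tends to zero as $i\to\infty$.
\end{proof}

For a subclass $\cF'$, we write $\Phi_{\cF'}$ for the corresponding function~\eqref{eq:Phi}.

\begin{lemma}\label{le:union}
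If $\cF=\cF^1\cup\dots\cup\cF^m$, then $\Phi(\infty)\le4\max_i\Phi_{\cF^i}(0)$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $\lambda\ge1$ and $\lambda'\ge4\lambda$. For a tree of depth $M\ge256\lambda^2$, apply Lemma~\ref{le:tail} to finite subsets of each $\cF^i$, with $b_k=1$ and $a_k=v_k$. It bounds the expectation in~\eqref{eq:Phi}, at $\lambda'$, by
\[
  4\max_i\Phi_{\cF^i}(0)+\frac{1+\log m}{8\lambda}.
\]
For trees of smaller depth, that expectation is at most $64\lambda^2/\lambda'$. Let $\lambda'\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:criteria}(ii) and (iii)]
Let $\cF'\subseteq\cF$ have diameter at most $\kappa$ in the uniform norm. Take a tree of depth $N\ge n$ and a finite set $\cF_0\subseteq\cF'$. Let $\Theta$ consist of the laws in~\eqref{eq:treeDesign} and let $\xi(\omega)=\max_f\omega_1(f)$. Subtracting one fixed coordinate, which has mean zero, shows that $\hE^n_\Theta(\xi)\le\kappa\sqrt n/2$. On the other hand,
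\[
  E\Big[\max_{f\in\cF_0}N^{-1/2}\sum_k\eta_kf(x_k)\Big]\le2\hE^N_\Theta(\xi)\le2\hE^n_\Theta(\xi)+2\rho_n+2\rho_N .
\]
For trees of depth less than $n$, the left side is at most $\kappa\sqrt n$. Therefore
\[
  \Phi_{\cF'}(0)\le\kappa\sqrt n+4\sup_{N\ge n}\rho_N .
\]
With $\cF'=\cF$ and $\kappa=2$ we get $\Phi(0)<\infty$, and then $\fat(t)\le\Phi(0)^2/t^2$. If $\cF$ is totally bounded, cover it by finitely many sets of diameter $1/n$, apply Lemma~\ref{le:union} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
If the Littlestone dimension is finite, then $\fat$ is bounded. Proposition~\ref{pr:criteria}(i) and Theorem~\ref{th:main}(ii) show that the class is $G$-Donsker. Conversely, a $G$-Donsker class has $\fat(1/2)<\infty$ by Proposition~\ref{pr:criteria}(ii).
\end{proof}

The renorming in the last proof follows the method of Pisier~\cite{Pisier}.

\begin{proof}[Proof of Theorem~\ref{th:banach}]
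Suppose that $\mathbb B$ has an equivalent $2$-smooth norm. By~\cite{Pisier}, there is $A$ such that $E\|\sum_kd_k\|^2\le A^2\sum_kE\|d_k\|^2$ for all martingale differences. Let $K$ be compact and let $K_0$ be a finite $\kappa$-net of $K$, with a nearest-point map $p:K\to K_0$. Partition $\cF_K$ into finitely many cells, within each of which the functionals differ by at most $\kappa|K_0|^{-1/2}$ on $K_0$. For $f,g$ in the same cell,
\[
  \sum_k\eta_k(f-g)(x_k)\le2\Big\|\sum_k\eta_k\big(x_k-p(x_k)\big)\Big\|+\frac{\kappa}{|K_0|^{1/2}}\sum_{y\in K_0}\Big|\sum_k\eta_k\1_{\{p(x_k)=y\}}\Big|.
\]
For a tree of depth $M$, the right side has mean at most $(2A+1)\kappa\sqrt M$. By Lemma~\ref{le:union}, $\Phi(\infty)\le4(2A+1)\kappa$. As $\kappa$ is arbitrary, Theorem~\ref{th:main}(ii) applies.

Conversely, suppose that $\cF_K$ is $G$-Donsker for all compact $K$. Then there is $A\ge1$ such that
\begin{equation}\label{eq:equalNorm}
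  E\Big\|\sum_{k\le M}\eta_kx_k\Big\|\le A\sqrt M
\end{equation}
for all $M$ and all predictable $x_k$ in the unit ball. Otherwise there are finite sets $K_j$ for which the best constant exceeds $j^2$. Then $K=\{0\}\cup\bigcup_jK_j/j$ is compact and has $\Phi(0)=\infty$, contrary to Proposition~\ref{pr:criteria}(ii).

Let $S=\sum_{k\le l}\eta_kd_k$ with arbitrary predictable $d_k\in\mathbb B$. Replace the $k$th step by a simple random walk with steps $\pm d_k/m_k$, stopped on reaching $\pm d_k$, where $m_k=\lceil\sqrt M\|d_k\|\rceil\vee1$. The new steps have norm at most $M^{-1/2}$. Their total number $\tau$ satisfies $E[\tau]\le2ME\sum_k\|d_k\|^2+2l$. Applying~\eqref{eq:equalNorm} conditionally to consecutive blocks of $M$ steps gives $E\|S\|\le A(1+E[\tau]/M)$. Letting $M\to\infty$, we obtain $E\|S\|\le A+2AE\sum_k\|d_k\|^2$. Consider
\[
  V(z)=\sup E\Big[\|z+S\|-2A\sum_k\|d_k\|^2\Big],
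\]
the supremum being over all such $S$. This function is even, convex and $1$-Lipschitz. It satisfies
\[
  \|z\|\le V(z)\le\|z\|+A,\qquad V(z+y)+V(z-y)\le2V(z)+4A\|y\|^2,
\]
where the second inequality follows by adding a first step $\pm y$. Hence $\{V\le A+1\}$ is the unit ball of an equivalent norm $\|\cdot\|_*$.

Let $\|z\|_*=1$ and let $g$ be a subgradient of $V$ at $z$. Then $\|g\|\le1$ and $g(z)\ge V(z)-V(0)\ge1$. Also, $V(z+y)\le V(z)+g(y)+4A\|y\|^2$ for all $y$. Put $C_0=8A(2A+3)^2$. For $\|x\|\le1/C_0$, let
\[
  s=1+g(x)/g(z)+C_0\|x\|^2\ge1/2,\qquad y=(z+x)/s-z .
\]
Then $g(y)\le-C_0\|x\|^2/s$ and $\|y\|\le(2A+3)\|x\|/s$. So $V(z+y)\le V(z)$; that is, $\|z+x\|_*\le s$. Adding the same bound for $-x$ gives
\[
  \|z+x\|_*+\|z-x\|_*\le2+2C_0\|x\|^2 .
\]
For larger $x$, a bound of this form follows from the triangle inequality. Thus $\|\cdot\|_*$ is $2$-smooth.
\end{proof}

\end{document}
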